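# A short proof of the classification of locally stable maps $S^3\to\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson proved that locally stable maps $S^3\to\mathbb R^4$ are classified, up to homotopy through such maps, by the framed singular link, a normal degree $\nu$ and a cusp count $\kappa$. We give a short proof of this theorem and of the accompanying realization theorem. After an isotopy, the differentials of two maps with the same framed link differ by a map $S^3\to GL_4^+(\mathbb R)$. The differences of $\nu$ and $\kappa$ are, up to sign, the Euler and Pontryagin numbers of the bundle over $S^4$ with this clutching function.

## 1. Introduction

All maps are smooth. A map is *locally stable* if each of its germs is infinitesimally stable. For $f:S^3\to\mathbb R^4$ this means that $f$ is an immersion off a link, possibly empty, along which it has the local form $(\theta,x,y)\mapsto(\theta,x,xy,y^2)$. Write $f\sim g$ if $f$ and $g$ are homotopic through locally stable maps. Local stability is an open condition here, so such homotopies may be taken smooth and stationary near their ends.

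There are three invariants, whose definitions are recalled in §§3–4:

- $\sigma(f)$, the isotopy class of the singular link, framed by $\ker df$;
- $\nu(f)\in\mathbb Z$, the generalized normal degree;
- $\kappa(f)\in\mathbb Z$, the algebraic number of cusps of a locally stable extension $D^4\to\mathbb R^5$.

Put $\Lambda=\{(a,\,2a+4b):a,b\in\mathbb Z\}$. We prove the two main theorems of Andersson [1].

**Theorem A.** *Locally stable maps $f,g:S^3\to\mathbb R^4$ satisfy $f\sim g$ if and only if $\sigma(f)=\sigma(g)$, $\nu(f)=\nu(g)$ and $\kappa(f)=\kappa(g)$.*

**Theorem B.** *Every isotopy class of framed links in $S^3$ is $\sigma(f)$ for some locally stable $f$. Given $f$, every locally stable $g$ with $\sigma(g)=\sigma(f)$ satisfies $g\sim f\natural h$ for some immersion $h:S^3\to\mathbb R^4$, where $\natural$ is connected sum. The pairs $(\nu(g)-\nu(f),\,\kappa(g)-\kappa(f))$ arising from such $g$ are exactly the elements of $\Lambda$.*

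**Previous work.** For immersions, the theorems follow from work of Smale [16], Hughes [8] and Ekholm–Szűcs [3]. Juhász [9] treated the analogous problem for maps with isolated Whitney umbrellas.

The only proof of Theorems A and B that I know is Andersson's. It passes to stable maps and uses Szűcs's normal form along a whole singular circle. It then solves two obstruction problems on handle decompositions of the link exterior, by computing loops in $GL_4^+(\mathbb R)$. Finally it reduces to immersions, using connected-sum formulas for $\nu$ and $\kappa$, and applies the Ekholm–Szűcs formula for the Smale invariant.

**What is new.** The proof below uses none of these steps and quotes no result from [1] or [3]. If $\sigma(f)=\sigma(g)$, we show that after an isotopy of $S^3$
$$dg=G\,df\qquad\text{for some } G:S^3\to GL^+:=GL_4^+(\mathbb R).$$
The point is that $G$ is defined *across the singular link*, so the topology of the link exterior never enters. If $G$ is null-homotopic, then $f\sim g$ (Proposition 2). The changes in $\nu$ and $\kappa$ are the characteristic numbers of $G$ (Proposition 4), which determine its homotopy class.

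Two ideas are borrowed. The bundle $E$ in §3 is a codimension-one analogue of the twisted tangent bundle used by Ryabichev [15] for equidimensional maps. The device that turns cusps into corank-two points in §4 appears in Csépai–Szűcs–Terpai [2].

## 2. Four classical facts

Let $B$ be a map of vector bundles over a manifold $X$, and let $k\in\ker B_p$. Extend $k$ to a local section $\tilde k$. Then $B\tilde k$ vanishes at $p$, and its derivative there, taken modulo $\operatorname{im}B_p$, is independent of the extension. This is the *intrinsic derivative*
$$\delta_k:T_pX\to\operatorname{coker}B_p .$$
It is linear in $k$.

**(I) Local stability** (Morin [12]). Let $F:X^n\to\mathbb R^{n+1}$ with $n=3$ or $4$. Let $\Sigma$ be its singular set, and put $K=\ker dF$ and $Q=\operatorname{coker}dF$ over $\Sigma$. Then $F$ is locally stable if and only if the following two conditions hold.

1. At each point of $\Sigma$, the kernel $K$ is a line and $\delta_k$ is onto for $0\ne k\in K$. In this case $\Sigma$ is a submanifold with $T\Sigma=\ker\delta_k$, and $Q$ is a plane bundle.
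2. The section $s=\delta_k(k)$ of $Q$, where $k$ is either unit vector of $K$, is transverse to zero.

For $n=3$, condition 2 says that $K$ is nowhere tangent to $\Sigma$. For $n=4$, the zeros of $s$ are the *cusps*.

**(II) Smale–Hirsch theorem, relative form** ([16], [7]; see [4, §§6.2, 8.2]). Let $V$ be a compact manifold of dimension at most $3$, and let $P$ be a point or $[0,1]$. Let $A_t:TV\to\mathbb R^4$, $t\in P$, be a family of fibrewise injective linear maps. Suppose that $A_t=dh_t$ for a given family $h_t$, defined on $V\times\partial P$ and near $\partial V\times P$. Then there is a family of immersions $f_t:V\to\mathbb R^4$ that agrees with $h_t$ on $V\times\partial P$ and near $\partial V\times P$. Moreover, $(df_t)$ is homotopic to $(A_t)$, relative to these sets, through fibrewise injective families.

**(III) Bundles over $S^4$** (Milnor [11, §3]). For $G:S^3\to GL^+$, let $\xi_G$ be the bundle over $S^4$ with clutching function $G$. Let $p_1(G)$ be its Pontryagin number. Let $e(G)$ be its Euler number, that is, the degree of $Ge_1:S^3\to\mathbb R^4\setminus0$.

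Every $G$ is homotopic to exactly one of the quaternionic maps $G_{ij}(q)z=q^izq^j$, for which $e=i+j$ and $p_1=\pm2(i-j)$. Hence, for either choice of sign, $(e,\pm p_1)$ is a bijection from $[S^3,GL^+]$ onto $\Lambda$.

**(IV) The degeneracy description of $p_1$** (Pontryagin [13]; see [14] and [6, §§5–6]). Let $C$ be a map from the trivial rank $5$ bundle over $S^4$ to a rank $5$ bundle $W$. Suppose that at each point $p$ with $\operatorname{rank}C_p\le3$, the kernel has a basis $l,k$ for which
$$(\delta_l,\delta_k):T_pS^4\to\operatorname{coker}C_p\oplus\operatorname{coker}C_p$$
is an isomorphism. Orient the target by giving both summands the same orientation. Then the sum of the signs of these isomorphisms is $\pm\langle p_1(W),[S^4]\rangle$, with a universal sign.

## 3. Maps with a given framed link

### The framing

Let $f:S^3\to\mathbb R^4$ be locally stable. At a singular point take a basis $(T,Y,k)$ with $T\in T\Sigma$ and $k\in K$, and put
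$$\Delta=\det\big(df(T),\,df(Y),\,\delta_k(Y),\,\delta_k(k)\big).$$
This is well defined because the first two columns span $\operatorname{im}df$, and it is nonzero by (I). Adding multiples of $T$ or $k$ to $Y$ does not change $\Delta$. Scaling $T,Y,k$ by $a,b,c$ multiplies it by $ab^2c^3$.

Thus an orientation of $\Sigma$ orients $K$, by the rule $\Delta>0$. So $K$ is trivial and frames $\Sigma$. On each component the two directions of $K$ give isotopic framings, so the isotopy class $\sigma(f)$ is well defined.

### Adapted maps

Fix a framed link $L$. Choose a tubular neighbourhood $N=L\times\mathbb R^2$ with positively oriented coordinates $(\theta,x,y)$, such that $\partial_y$ is the framing. For a map $h$ into $\mathbb R^4$ defined near $L$, let $J_h$ be the matrix $(h_\theta,h_x,h_{xy},h_{yy})$ along $L$. Call $f:S^3\to\mathbb R^4$ *adapted* if it is an immersion off $L$ and
$$f_y=0,\qquad \det J_f>0\qquad\text{along }L.$$
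By (I), an adapted map is locally stable and has $\sigma(f)=[L]$.

Conversely, *if $\sigma(f)=[L]$, then $f\circ\varphi$ is adapted for some diffeomorphism $\varphi$ isotopic to the identity.* Indeed, by isotopy extension we may assume that $\Sigma=L$ and that $\partial_y$ spans $K$. Then $\det J_f=\Delta\neq0$. Near each component where it is negative, rotate the $(x,y)$-planes through $\pi$. This changes the sign of exactly one column of $J_f$.

### The bundle $E$

Take the bundle $TS^3\oplus\mathbb R\mathbf n$ over $S^3\setminus L$, and the trivial bundle with basis $e_1,\dots,e_4$ over $N$. Glue them over $N\setminus L$ by
$$\partial_\theta=e_1,\qquad \partial_x=e_2,\qquad \partial_y=xe_3+ye_4,\qquad \mathbf n=-ye_3+xe_4 .$$
The determinant is $x^2+y^2>0$, so this defines an oriented rank $4$ bundle $E$ over $S^3$. The first three formulas extend the inclusion of $TS^3$ across $L$. We obtain a bundle map $\alpha:TS^3\to E$ that is injective off $L$.

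A *trivialization* will mean a fibrewise orientation-preserving isomorphism $\Phi:E\to\mathbb R^4$. Trivializations exist because $\pi_2(GL^+)=0$. Over $N$ we regard them as matrices.

Suppose that $h:N\to\mathbb R^4$ has $h_y=0$ along $L$. Then $h_y=xa+yb$, where
$$a=\int_0^1h_{xy}(\theta,\tau x,\tau y)\,d\tau,\qquad b=\int_0^1h_{yy}(\theta,\tau x,\tau y)\,d\tau .$$
So the matrix $\Psi_h=(h_\theta,h_x,a,b)$ satisfies
$$dh=\Psi_h\,\alpha\ \text{ on }N,\qquad \Psi_h=J_h\ \text{ along }L.\tag{1}$$

**Lemma 1.** *If $f$ is adapted, then $df=\Phi\alpha$ for some trivialization $\Phi$.*

*Proof.* Near $L$, take $\Phi=\Psi_f$. At a point off $L$, the equation determines $\Phi$ on the hyperplane $\operatorname{im}\alpha$, and $\Phi\mathbf n$ may be any vector in an open half-space. The solutions there form a convex set, so a partition of unity patches the local solutions. ∎

**Proposition 2.**

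(a) *Adapted maps exist.*

(b) *Let $f_0,f_1$ be adapted, with $df_i=\Phi_i\alpha$. If the trivializations $\Phi_0$ and $\Phi_1$ are homotopic, then $f_0\sim f_1$.*

*Proof.* We treat both parts together, starting from a family of trivializations $\Phi_t$, $t\in P$. In (a), $P$ is a point and the trivialization is arbitrary. In (b), $P=[0,1]$ and $\Phi_t$ is the given homotopy.

*On $L$.* Apply (II) to $V=L$ and $A_t(\partial_\theta)=\Phi_te_1$. We get immersions $c_t:L\to\mathbb R^4$, equal to $f_t|_L$ for $t\in\partial P$, and a homotopy rel $\partial P$ from $\Phi_te_1|_L$ to $\partial_\theta c_t$. Lift this homotopy through the fibration $GL^+\to\mathbb R^4\setminus0$ given by the first column, and extend it from $L$ to $S^3$. After this deformation of $(\Phi_t)$, which is fixed over $\partial P$, we have $\Phi_te_1=\partial_\theta c_t$ along $L$.

*Near $L$.* Evaluating $\Phi_t$ at $(\theta,0,0)$, put
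$$q_t(\theta,x,y)=c_t(\theta)+x\,\Phi_te_2+xy\,\Phi_te_3+\tfrac12y^2\,\Phi_te_4 .$$
Along $L$ we have $\partial_yq_t=0$ and $J_{q_t}=\Phi_t$. In case (a), let $h_t=q_t$. In case (b), let
$$h_t=q_t+(1-t)(f_0-q_0)+t(f_1-q_1),$$
so that $h_i=f_i|_N$ for $i=0,1$. Differentiating $\partial_yf_i=x\Phi_ie_3+y\Phi_ie_4$ shows that $J_{f_i}=\Phi_i=J_{q_i}$ along $L$. So in both cases $\partial_yh_t=0$ and $J_{h_t}=\Phi_t$ along $L$.

By (1), $\Psi_{h_t}=\Phi_t$ along $L$. By compactness, $L$ has a neighbourhood on which every convex combination of $\Psi_{h_t}$ and $\Phi_t$ lies in $GL^+$, for all $t$. Let $\chi:S^3\to[0,1]$ be supported in this neighbourhood and equal to $1$ near $L$. Put
$$A_t=\big(\chi\Psi_{h_t}+(1-\chi)\Phi_t\big)\alpha=\chi\,dh_t+(1-\chi)\,\Phi_t\alpha .$$
Then $A_t$ is injective off $L$, equals $dh_t$ near $L$, and equals $df_t$ for $t\in\partial P$.

*Away from $L$.* Take a thin open tube around $L$ whose closure lies in the interior of $\{\chi=1\}$. Apply (II) to $A_t$ on the complement of this tube. This extends $h_t$ from the tube to a family of adapted maps $f_t$, which has the given ends in case (b). ∎

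## 4. The invariants $\nu$ and $\kappa$

### The normal degree

We recall the definition from [1], which is based on a construction of Goryunov [5]. Let $M\subset S^3\times S^3$ be the closure of the graph of the Gauss map of $f|_{S^3\setminus\Sigma}$. It is a copy of the link exterior, and its fibre over $p\in\Sigma$ is the unit circle of $(\operatorname{im}df_p)^\perp$. To see this, write $(x,y)=r(\cos\phi,\sin\phi)$. By (1), the tangent hyperplane has the basis $f_\theta,\ f_x,\ a\cos\phi+b\sin\phi$, which extends to $r=0$.

Choose a vector field $v$ along $\Sigma$ that is nowhere in $T\Sigma\oplus K$. Cap the circle over each $p\in\Sigma$ with the $2$-dimensional hemisphere in $\{p\}\times S^3$ whose pole is $df_p(v)/|df_p(v)|$. The result is a $3$-cycle $Z\subset S^3\times S^3$, oriented by $S^3\setminus\Sigma$. By definition, $\nu(f)$ is the degree of $\mathrm{pr}_2:Z\to S^3$.

Since $TS^3$ is trivial and $S^2$ is simply connected, $v$ extends to a nowhere zero vector field $Y$ on $S^3$. Then $df(Y)$ is nowhere zero.

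**Lemma 3.** *For any such $Y$, the number $\nu(f)$ is the degree of $df(Y):S^3\to\mathbb R^4\setminus0$.*

*Proof.* Every $(p,n)\in Z$ satisfies $\langle n,df_p(Y)\rangle\ge0$, with equality on $M$. So the straight-line homotopy from $\mathrm{pr}_2$ to $df(Y)\circ\mathrm{pr}_1$ avoids $0$. The map $\mathrm{pr}_1:Z\to S^3$ has degree one, since it is an orientation-preserving diffeomorphism over $S^3\setminus\Sigma$. ∎

Any $v$ can be deformed linearly to a fixed nowhere zero tangent field of $\Sigma$ without meeting $K$, and this deformation extends to $Y$. So the lemma also shows that $\nu(f)$ does not depend on $v$.

### The cusp count

An *admissible extension* of $f$ is a locally stable map $F:D^4\to\mathbb R^5$ with $F(p,t)=(f(p),t)$ on a collar $S^3\times[0,\epsilon)$. Such extensions exist by jet transversality.

At a cusp $p$, the map $\delta_k$ identifies a complement of $T_p\Sigma$ with $Q_p$. Choose orientations of $T_p\Sigma$ and $Q_p$ so that $T_p\Sigma\oplus Q_p\cong T_pD^4$ preserves orientation. The sign of the cusp is the sign of $ds:T_p\Sigma\to Q_p$. It is unchanged if both orientations are reversed. It is also unchanged if $k$ is replaced by $-k$, because $Q_p$ has even dimension. By definition, $\kappa(f)$ is the sum of these signs.

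This is the intersection number of $s$ with the zero section of $Q$, as in [1]. A natural rule for orienting the total space of $Q$ is unique up to overall sign, because the normal form $(\theta_1,\theta_2,x,xy,y^2)$ at the other singular points has symmetries reversing source and target orientations independently. Replacing $\kappa$ by $-\kappa$ affects neither theorem.

### The comparison formula

**Proposition 4.** *Let $f,g$ be locally stable, and suppose that $dg=G\,df$ for some $G:S^3\to GL^+$. Then, for any admissible extensions of $f$ and $g$,*
$$\big(\nu(g)-\nu(f),\ \kappa(g)-\kappa(f)\big)=\big(e(G),\ \pm p_1(G)\big),\tag{2}$$
*with a universal sign.*

*Proof.* The two maps have the same $\Sigma$ and $K$, so one field $Y$ serves for both in Lemma 3. The action $GL^+\times(\mathbb R^4\setminus0)\to\mathbb R^4\setminus0$ induces a homomorphism on $\pi_3$. Therefore
$$\nu(g)=\deg\big(G\,df(Y)\big)=\deg(Ge_1)+\deg\big(df(Y)\big)=e(G)+\nu(f).$$

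Now let $F$ and $F'$ be admissible extensions of $f$ and $g$. Regard $S^4$ as the double of $D^4$, with the collar coordinate $t$ negative on the second half. Put $F$ on the first half. On the second half put $F'$ followed by the reflection of $\mathbb R^5$ in $\mathbb R^4$. On the two sides of the equator these maps are $(f(p),t)$ and $(g(p),t)$. Since $dg\oplus1=(G\oplus1)(df\oplus1)$, their differentials glue to a smooth bundle map
$$B:TS^4\to W=\xi_G\oplus\mathbb R .$$
The objects $\Sigma,K,Q,\delta_k,s$ are defined for $B$ just as for a differential. The signs of the zeros of $s$ depend only on $B$ and the orientation of the source. The second half has the reversed orientation, so the signed number of zeros of $s$ is $\kappa(f)-\kappa(g)$.

Lift $s$ to a section of $W|_\Sigma$ orthogonal to $\operatorname{im}B$, and extend it to a section $w$ of $W$. Define
$$C:TS^4\oplus\mathbb R\to W,\qquad C(\eta,\lambda)=B\eta+\lambda w .$$
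The domain of $C$ is trivial, and $\operatorname{rank}C_p\le3$ exactly at the zeros of $s$.

At such a zero, $w(p)=0$. So $\operatorname{coker}C_p=Q_p$, and $\ker C_p$ has the basis $l=(0,1)$, $k\in K_p$. The map $\delta_k$ is the same for $C$ as for $B$. The map $\delta_l$ is $dw$ modulo $\operatorname{im}B_p$, so it restricts to $ds$ on $T_p\Sigma$. In the splitting $T_pS^4\cong T_p\Sigma\oplus Q_p$ that defines the sign of the zero, we thus have
$$(\delta_l,\delta_k)=\begin{pmatrix}ds&*\\0&1\end{pmatrix}.$$
This is an isomorphism with the same sign as $ds$. By (IV), $\kappa(f)-\kappa(g)=\pm p_1(G)$. ∎

Taking $g=f$ and $G=1$ shows that $\kappa(f)$ does not depend on the extension.

## 5. Proofs of the theorems

**Proof of Theorem A.** Let $f_t$ be a homotopy through locally stable maps, and put $H(p,t)=(f_t(p),t)$. The kernel and cokernel of $dH$ are those of $df_t$, and the map $\delta_k$ of $H$ restricts on $T_pS^3$ to that of $f_t$. By (I), $H$ is locally stable and has no cusps, and its singular surface is transverse to every slice $S^3\times\{t\}$.

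This surface and its kernel field give an isotopy of framed links, so $\sigma(f_0)=\sigma(f_1)$. Attaching $H$ as a collar to a translated admissible extension of $f_1$ gives one of $f_0$, so $\kappa(f_0)=\kappa(f_1)$. A field $Y$ as in Lemma 3 for one value of $t$ also serves for nearby values, so $\nu(f_t)$ is constant.

Conversely, suppose that $\sigma(f)=\sigma(g)$. After isotopies of $S^3$, both maps are adapted to the same framed link. By Lemma 1, $df=\Phi_0\alpha$ and $dg=\Phi_1\alpha$. Hence $dg=G\,df$ with $G=\Phi_1\Phi_0^{-1}$, and (2) holds. If $\nu$ and $\kappa$ also agree, then $G$ is null-homotopic by (III). So $\Phi_0$ and $\Phi_1$ are homotopic, and $f\sim g$ by Proposition 2(b). ∎

**Connected sums.** Let $\iota:S^3\to\mathbb R^4$ be the standard embedding, and let $S_\pm$ be the closed hemispheres of $S^3$. A locally stable map embeds some small disc. By the disc theorem in source and target, we may therefore arrange, within their classes, that $f=\iota$ near $S_+$ and $h=\iota$ near $S_-$. The connected sum $f\natural h$ is then represented by the map equal to $f$ on $S_-$ and to $h$ on $S_+$. Kervaire's description by a tube [10] is recovered by translating the two halves apart and narrowing the cylinder between them.

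**Proof of Theorem B.** Every framed link is realized, by Proposition 2(a). If $\sigma(g)=\sigma(f)$, the preceding proof gives (2) for some $G$. So the pair of differences lies in $\Lambda$, by (III).

Conversely, let $\lambda\in\Lambda$, and assume that $f=\iota$ near $S_+$. By (III), there is $G:S^3\to SO(4)$, equal to $1$ near $S_-$, for which the right side of (2) is $\lambda$. Apply (II) to $G\,d\iota$ on $V=S_+$. We get an immersion $h:S^3\to\mathbb R^4$ equal to $\iota$ near $S_-$. We also get a fibrewise injective homotopy $A_\tau$ from $G\,d\iota$ to $dh$ that is constant near $S_-$.

Write $A_\tau=G_\tau\,d\iota$, where $G_\tau$ sends the oriented unit normal of $d\iota$ to that of $A_\tau$. Then $G_1$ is homotopic to $G_0=G$ and equals $1$ near $S_-$. On both hemispheres,
$$d(f\natural h)=G_1\,df .$$
So $\sigma(f\natural h)=\sigma(f)$, and by (2) the pair of differences for $f\natural h$ is $\lambda$. Thus every element of $\Lambda$ occurs.

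Finally, given $g$ with $\sigma(g)=\sigma(f)$, take $\lambda$ to be its pair of differences. Then $g$ and $f\natural h$ have the same three invariants, and $g\sim f\natural h$ by Theorem A. ∎
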